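\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bc}{\mathbf c}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\fw}{fw}

\begin{document}
\title{Tabloids and Kazhdan--Lusztig left cells in affine types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Shi showed that the left cells of the affine symmetric group are indexed by tabloids. We prove a corresponding theorem for the affine Weyl groups of types $B$, $C$ and $D$ with equal parameters, in every rank and for every two-sided cell. The left cells attached to a unipotent class of Jordan type $\lambda$ are indexed by the self-evacuating tabloids of shape $\lambda$ that satisfy a parity condition. The inverse of the Affine Matrix-Ball Construction produces an explicit element of each of them. The proof compares two Kazhdan--Lusztig bases of one group algebra.
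\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cells and tableaux}
Kazhdan and Lusztig \cite{KL} divided every Coxeter group into left, right and two-sided cells. The definition involves all the Kazhdan--Lusztig polynomials, and a basic problem is to find the cells without them. For the finite classical groups this has been done. Left cells of the symmetric group are indexed by standard tableaux, and in the other types they are indexed by domino tableaux of special shape \cite{BV,Gar}.

\subsection{Affine type $A$}
Shi \cite{Shi86} proved that the left cells of the affine symmetric group are indexed by tabloids. Chmutov, Pylyavskyy and Yudovina \cite{CPY} realized his correspondence by the \emph{Affine Matrix-Ball Construction} (AMBC), which encodes an affine permutation by two tabloids and a weight. Kim and Pylyavskyy \cite{KP} showed that these data are coordinates for Xi's description \cite{Xi} of the asymptotic Hecke algebra.

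\subsection{The other classical affine types}
In any affine Weyl group the two-sided cells correspond to unipotent classes \cite{Lcells}. The left cells in one of them correspond to the orbits of a centralizer on a finite set \cite{BO}. This gives their number, but it does not name them or locate them in the group. Explicit lists are known in small rank, for example \cite{Lcells,Bed,ShiD4}, and for cells near the ends of the two-sided order. The lowest cell is treated in \cite{Shi87}, and the second lowest is the subject of the recent papers \cite{Par,XZ}. We know of no earlier list of all the left cells in an infinite family of affine Weyl groups other than type $A$.

The classical affine Weyl groups consist of affine permutations with a mirror symmetry. The cells of type $A$ restrict to cells of these symmetric permutations, but for \emph{unequal} parameters \cite[Ch.~16]{Lbook}. These differ from the usual cells already in rank two. Passing from one kind of cell to the other is the main difficulty addressed here.

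\subsection{Goals}

\subsubsection*{Goal A} \emph{Index the left cells in affine types $B$, $C$, $D$ by tabloids.}

Theorem \ref{thm:main} does this. The tabloids that appear, which we call admissible, take the place of the special domino tableaux.

\subsubsection*{Goal B} \emph{Write down an element of every left cell.}

The same theorem gives one by a single application of the inverse of AMBC.

\subsubsection*{Goal C} \emph{Explain why symmetric tabloids count the cohomology of classical Springer fibers.}

The equality of the total numbers is known from \cite{CFKLY,Kim}. Theorem \ref{thm:springer} refines it to each representation of the component group, and derives it from an isomorphism of modules.

\medskip
We do not give an algorithm that finds the left cell of an arbitrary element. We determine it for an explicit set of elements which meets every left cell. For the remaining elements one would want an affine version of Garfinkle's moving through cycles.

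Two earlier ideas guided the argument. One is Bonnaf\'e's conjecture \cite{Bon} that cells vary semicontinuously with the parameters. The other is the deformation of standard modules from one parameter to another in \cite{CKK,Kato}. The proofs use neither of them, since they take place in the group algebra.

\subsection{Paper parts}
Part 1 contains the definitions and the results. Part 2 contains the proofs, together with statements of the published results on which they rest.

\subsection{Notational preliminaries}
Partitions are added row by row and compared by dominance. We write $\lambda^t$ for the transpose, $\ell(\lambda)$ for the number of rows, and $\lambda_{\le j}=\lambda_1+\dots+\lambda_j$. A \emph{block} of $\lambda$ is a maximal set of nonzero rows of equal length. All congruences are modulo $2$.

Let $\tS_N$ be the group of bijections $w:\Z\to\Z$ with $w(i+N)=w(i)+N$, written as $[w(1),\dots,w(N)]$. AMBC sends $w$ to $(P(w),Q(w),\rho(w))$. Here $P(w)$ and $Q(w)$ are tabloids of a common shape $\sh(w)\vdash N$, and $\rho(w)$ has one integer for each row. This is a bijection onto the \emph{dominant} triples, and $\Psi$ denotes its inverse \cite{CPY}. We compose permutations as functions, so left cells are read from $Q$.

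\part{Statements.}

\section{Symmetric permutations}

\subsection{The groups}
Let $N=2n$ or $2n+1$. Define an automorphism $r$ of $\tS_N$ by $(rw)(i)=1-w(1-i)$, and let $W$ be its fixed subgroup. This is a Coxeter group of type $\widetilde C_n$. Its generators are the periodic permutations
\[s_0=(0,1),\qquad s_i=(i,i+1)(N-i,N+1-i)\quad(0<i<n),\qquad s_n=(n,N+1-n).\]
We treat three cases at once, with $n\ge2$, $n\ge3$ and $n\ge4$ respectively:
\[
\begin{array}{c|c|c|c|c}
\text{case}&N&\Omega&G&\text{good parts}\\\hline
C&2n+1&1&SO_{2n+1}&\text{odd}\\
B&2n&\langle s_0\rangle&Sp_{2n}&\text{even}\\
D&2n&\langle s_0,s_n\rangle&O_{2n}&\text{odd}
\end{array}
\]
The $\Omega$-conjugates of the $s_i\notin\Omega$ are Coxeter generators of the affine Weyl group $W'$ of type $\widetilde C_n$, $\widetilde B_n$ or $\widetilde D_n$, and $W=W'\rtimes\Omega$. A \emph{left cell} of $W$ is a set $\Omega\Gamma'$, where $\Gamma'$ is a left cell of $W'$ for equal parameters. Thus $W$ and $W'$ have the same set of left cells. Right and two-sided cells are extended in the same way.

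Parts, rows and blocks which are not good are called \emph{bad}. A \emph{Jordan type} is a partition of $N$ whose bad blocks have even size. Jordan types index the unipotent classes of $G$, and hence the two-sided cells $\bc_\lambda$ of $W$ \cite{Lcells}. In case $D$, a partition with only even parts accounts for two two-sided cells of $W'$.

\subsection{The defect of a tabloid}

\begin{prop}\label{prop:defect}
Let $T$ be a tabloid of shape $\lambda$. There is a vector $\delta(T)\in\Z^{\ell(\lambda)}$ with the following property. If $Q(w)=T$ and $k$ is large, then the Robinson--Schensted shape of $w(1),\dots,w(kN)$ is $k\lambda+\delta(T)$.
\end{prop}

We call $\delta(T)$ the \emph{defect} of $T$. A tabloid is \emph{symmetric} if it is $Q(w)$ for some $w\in W$. These are the self-evacuating tabloids of \cite{CFKLY}.

\begin{prop}\label{prop:image}
\begin{enumerate}
\item If $T$ is symmetric, then the parity of $\delta(T)$ is constant on each block.
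\item AMBC maps $W$ bijectively onto the triples $(P,Q,\rho)$ in which $P$ and $Q$ are symmetric and
\[\rho=\tfrac12\bigl(\delta(Q)-\delta(P)\bigr)+\eta\]
is an integer vector. Here the restriction of $\eta$ to each block is weakly increasing, and reversing it changes its sign.
\end{enumerate}
\end{prop}

Both propositions are proved in Section \ref{sec:defects}.

\section{Left cells}

\subsection{Admissible tabloids}

\begin{defn}
A tabloid $T$ is \emph{admissible} if it is symmetric, its shape is a Jordan type, and $\delta(T)_i$ is even for every good row $i$.
\end{defn}

\subsection{A base point in each two-sided cell}
A \emph{domino shape} is a partition whose $2$-core has size at most $1$. For a domino shape $\mu$, define a permutation $u_\mu$ of an interval of $|\mu|$ integers by the first applicable rule.
\begin{itemize}
\item If $|\mu|\le1$, then $u_\mu$ is the identity.
\item If $\mu_m-\mu_{m+1}\ge2$ for some $m$, take the least such $m$. Reverse the first $m$ integers, reverse the last $m$, and apply $u_{\mu-(2^m)}$ to those in between.
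\item Otherwise $u_\mu=w_0u_{\mu^t}$, where $w_0$ reverses the interval.
\end{itemize}
The recursion ends, because a partition to which the third rule applies twice in a row would be a staircase. The permutation $u_\mu$ commutes with $w_0$ and has Robinson--Schensted shape $\mu$.

A \emph{split} is a pair $(\mu,\nu)$ of domino shapes with $|\mu|=2k$ and $|\nu|=N-2k$ for some $0\le k\le n$. Its \emph{shape} is $\mu+\nu$. Let $u_{\mu,\nu}\in W$ act by $u_\mu$ on $[1-k,k]$ and by $u_\nu$ on $[k+1,N-k]$.

Given a Jordan type $\lambda$, let $\mu$ be the smallest partition such that
\begin{equation}\label{eq:base}
\mu_i\equiv0\ \text{ in good rows},\qquad
\mu_i\equiv N+\#\{j:\lambda_j>\lambda_i\}\ \text{ in bad rows}.
\end{equation}
We will see in Section \ref{sec:splits} that $(\mu,\lambda-\mu)$ is a split, and that $P_\lambda:=P(u_{\mu,\lambda-\mu})$ is an admissible tabloid of shape $\lambda$. Put
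\[\cR_\lambda=\{w\in W:P(w)=P_\lambda\}.\]

Let $T$ be an admissible tabloid of shape $\lambda$. The vector $\frac12(\delta(T)-\delta(P_\lambda))$ is integral outside some bad blocks. Round it down on the first half of each of these blocks and up on the second half, and call the result $\rho_T$. By Proposition \ref{prop:image},
\[w_T:=\Psi(P_\lambda,T,\rho_T)\]
lies in $\cR_\lambda$ and has $Q(w_T)=T$.

\subsection{The correspondence}

\begin{thm}\label{thm:main}
Let $\lambda$ be a Jordan type.
\begin{enumerate}
\item The set $\cR_\lambda$ is contained in $\bc_\lambda$.
\item Two elements of $\cR_\lambda$ with the same tabloid $Q$ lie in the same left cell.
\item Every left cell in $\bc_\lambda$ contains $w_T$ for exactly one admissible tabloid $T$ of shape $\lambda$.
\end{enumerate}
In particular, the left cells of the affine Weyl group $W'$ are in bijection with the admissible tabloids.
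\end{thm}

The proof is in Section \ref{sec:main}.

\begin{ex}
Take type $\widetilde C_2$ and $\lambda=(3,1,1)$. The base point is $s_2$. The four shortest elements of $\cR_\lambda$ are as follows.
\[
\begin{array}{l|l|c|c}
w&\text{window}&Q(w)&\delta(Q(w))\\\hline
s_2&[1,4,3,2,5]&125/3/4&(0,0,0)\\
s_2s_1&[4,1,3,5,2]&134/2/5&(0,0,0)\\
s_2s_1s_0&[-3,1,3,5,9]&345/2/1&(2,0,-2)\\
s_2s_1s_0s_1&[1,-3,3,9,5]&134/5/2&(0,1,-1)
\end{array}
\]
The first three tabloids are admissible and give the three left cells of $\bc_\lambda$. The fourth is not admissible, and its element lies in the left cell of $s_2s_1$.
\end{ex}

\subsection{Springer fibers}
For a unipotent element $e\in G$, let $\cB_e$ be its Springer fiber and $A(e)$ the component group of its centralizer.

\begin{thm}\label{thm:springer}
In case $B$ or $C$, let $e$ have Jordan type $\lambda$. Suppose that $\phi\in\operatorname{Irr}A(e)$ has the Springer representation $\chi$. Then the multiplicity of $\phi$ in $H^*(\cB_e)$ is the number of symmetric tabloids $T$ of shape $\lambda$ with $\delta(T)_i\equiv\gamma_i(\chi)$ in all good rows.
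\end{thm}

The residues $\gamma_i(\chi)$ are read from the symbol of $\chi$ in Section \ref{sec:splits}, and they vanish when $\phi$ is trivial. The proof is in Section \ref{sec:main}.

\part{Proofs.}

\section{Defects and weights}\label{sec:defects}

We use the following results on $\tS_N$.
\begin{itemize}
\item[(A1)] The left cells are the fibers of $Q$, and $P(w)=Q(w^{-1})$. If $x\le_{LR}y$, then $\sh(x)\le\sh(y)$ \cite{Shi86,Shi96,CPY}.
\item[(A2)] There are integer vectors $s_T$, one for each tabloid, such that $(P,Q,\rho)$ is dominant exactly when $\rho-s_P+s_Q$ increases weakly on each block \cite{CLP}.
\item[(A3)] Let $F=\prod GL_m$, with one factor for each block of $\lambda$, $m$ being its size. Let $U(w)$ be the irreducible representation of $F$ with extremal weight $\rho(w)-s_{P(w)}+s_{Q(w)}$. The part of the asymptotic ring $\widetilde J$ of shape $\lambda$ is a matrix ring over the representation ring of $F$. Its basis element $t_w$ is the matrix with the single entry $U(w)$, in position $(P(w),Q(w))$ \cite{Xi,KP}.
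\end{itemize}
Call $w$ \emph{tight} if $\dim U(w)=1$, that is, if all the dominance inequalities are equalities. Equivalently, $t_wt_{w^{-1}}$ is a basis element, so $r$ preserves tightness. Since $r$ permutes the left cells, it acts on tabloids, and it fixes the symmetric ones.

\begin{proof}[Proof of Proposition \ref{prop:defect}]
By \cite[Theorem 7.3]{CPY}, each new period eventually adds $\lambda$ to the shape. There are no further rows: a decreasing subsequence longer than $\ell(\lambda)$ would recur periodically and make another row grow.

It remains to see that the shape depends only on $T$. Regard $w$ as an element of $\tS_{kN}$. The tabloids may be computed from arbitrary proper numberings \cite[\S3]{CPY}, and properness does not refer to the period. So the new tabloid $Q$ is the periodic lift of $T$. Hence $T$ determines the left cell of $w$ in $\tS_{kN}$. This determines the left cell of its component in $S_{kN}$ \cite{Geck}, and therefore the shape.
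\end{proof}

\begin{lemma}\label{lem:energy}
If $w$ is tight, then $\delta(Q(w))-\delta(P(w))=\rho(w)+\rho(rw)$.
\end{lemma}
\begin{proof}
We use the language of \cite{CPY}. By Theorem 8.1 there, each of $w,\fw(w),\fw(\fw(w)),\dots$ has a single river. So each has a single proper numbering up to a shift \cite[\S11.4]{CPY}.

Keep only the balls in positive rows, or only those in positive columns, and run the ordinary Matrix-Ball Construction. At every step the numbering eventually becomes proper \cite[\S\S11.5, 12.1]{CPY}. Far to the southeast, the back corner-posts of step $i$ therefore form the $i$-th stream of $w$, which has altitude $\rho_i(w)$. For large $k$, the number of these posts in rows $\le kN$ thus exceeds the number in columns $\le kN$ by $\rho_i(w)$. These two numbers are the $i$-th parts of the shapes obtained by keeping only the rows $\le kN$, or only the columns $\le kN$.

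Let $S^{RC}(w)$ be the shape of the set of balls with row $>0$ and column $\le kN$. Define $S^{RR}$, $S^{CR}$ and $S^{CC}$ likewise. We have shown that
\[S^{RR}(w)-S^{RC}(w)=\rho(w),\qquad S^{CR}(rw)-S^{CC}(rw)=\rho(rw).\]
A half-turn of the matrix gives $S^{CR}(rw)=S^{RC}(w)$ and $S^{CC}(rw)=S^{CC}(w)$. Add the two equations. Finally, $S^{RR}(w)=k\lambda+\delta(Q(w))$ and $S^{CC}(w)=k\lambda+\delta(P(w))$.
\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that $P=P(w)$ and $Q=Q(w)$ are symmetric. Then $U(rw)=U(w)^*\otimes\psi$, where $\psi$ is the character of $F$ of weight $\delta(Q)-\delta(P)-2(s_P-s_Q)$.
\end{lemma}
\begin{proof}
For tight $w$ this is Lemma \ref{lem:energy}. In particular the stated weight is constant on blocks.

On the elements with both tabloids equal to $P$, the map $r$ induces an automorphism of the representation semiring of $F$. Such an automorphism comes from an automorphism of $F$ \cite{KLV}. By the tight case it inverts every character, and hence it inverts the center. So it preserves each factor $GL_m$ and acts there as the inverse transpose, up to conjugation. This proves the lemma when $P=Q$. In general, write $t_w=t_yt_x$ with $P(y)=Q(y)=P$ and $x$ tight.
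\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:image}]
(1) Choose $x\in S_N$ with the shape of $T$, and put $P=P(x)$ and $P'=P(rx)$. Then $\delta(P)=0$. Both $(P,P',0)$ and $(P',P,0)$ come from elements of $S_N$ \cite[Theorem 10.2]{CPY}. By (A2), $s_P-s_{P'}$ is constant on blocks. Let $w$ be tight with tabloids $(P,T)$. Then $rw$ is tight with tabloids $(P',T)$, so $\rho(w)-\rho(rw)$ is constant on blocks. This vector is congruent to $\rho(w)+\rho(rw)=\delta(T)$.

(2) The extremal weight of $U(w)$ is $\eta+\frac12\psi$. So dominance says that $\eta$ increases on blocks. By Lemma \ref{lem:dual}, $r$ reverses $\eta$ on each block and changes its sign.
\end{proof}

\begin{rmk}
The formula $\delta(T)=\rho(w)+\rho(rw)$ in part (1) computes the defect without passing to a limit.
\end{rmk}

\section{Splits and Springer representations}\label{sec:splits}

\subsection{Splits and tabloids}
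Suppose that a parity is prescribed for each block of a partition $\lambda$. The smallest partition $\mu$ with these parities has $\mu_i-\mu_{i+1}\le1$ and is constant on blocks. Hence $\lambda-\mu$ is a partition. We also recall that the $2$-core of a partition depends only on the parities of its rows.

\begin{lemma}\label{lem:splits}
The tabloids of $u_{\mu,\nu}$ have shape $\mu+\nu$ and defect congruent to $\mu$. Conversely, for every symmetric tabloid $T$ there is a split $(\mu,\nu)$ of the same shape with $\mu\equiv\delta(T)$.
\end{lemma}
\begin{proof}
The sequence of values of $u_{\mu,\nu}$ on $[1,jN]$ is an increasing concatenation. It consists of $j$ copies of $u_\nu$, $j-1$ copies of $u_\mu$, and the two halves of $u_\mu$. The halves differ by a half-turn, so they have the same shape $\kappa$. The total shape is $j(\mu+\nu)+2\kappa-\mu$. The same argument applies to the inverse.

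Now let $T=Q(w)$ have shape $\lambda$, with $w\in W$. The sequence $w(1),\dots,w(jN)$ is invariant under a half-turn, so its shape $j\lambda+\delta(T)$ is a domino shape \cite{BV}. Let $\mu$ be the smallest partition congruent to $\delta(T)$, and let $\nu=\lambda-\mu$. Even $j$ shows that $\mu$ is a domino shape of even size. Odd $j$ shows that $\nu$ is a domino shape.
\end{proof}

\subsection{Symbols}
Irreducible representations of the hyperoctahedral group $B_k$ are indexed by bipartitions $\pi=(\pi^+,\pi^-)$, with $((k),\varnothing)$ trivial. Fix a number $c$ and $h\in\{1,2\}$. Arrange the numbers
\[2\pi^+_p+c-h(2p-1)\quad(p\ge1),\qquad 2\pi^-_q-c-h(2q-1)\quad(q\ge1)\]
as $\xi_1\ge\xi_2\ge\cdots$. Call row $j$ \emph{positive} or \emph{negative} according to the list containing $\xi_j$. Let $p_j$ and $q_j$ count the positive and negative rows among the first $j$. Put $g_j=\xi_j+h(j-\frac12)$. Then
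\begin{equation}\label{eq:max}
G_j(\pi):=g_1+\dots+g_j=\max_{p+q=j}\Bigl(2\pi^+_{\le p}+2\pi^-_{\le q}+c(p-q)-\tfrac h2(p-q)^2\Bigr),
\end{equation}
and the maximum is attained at $(p_j,q_j)$. Finally, set
\begin{equation}\label{eq:a}
a(\pi;c,h)=\tfrac12\sum_{j\ge1}\bigl(2|\pi|+G_j(\varnothing)-G_j(\pi)\bigr).
\end{equation}
The two lists are Lusztig's symbols, rescaled. The standard facts read as follows \cite{Lbook,LIC,LS}.
\begin{itemize}
\item[(S1)] Let $h=1$, and let $c=\pm\frac12$ or $c=\frac32$. Then $\pi\mapsto g$ is the inverse of the $2$-quotient map, onto the domino shapes of even or odd size respectively. The $\xi_j$ are distinct, and row $j$ is positive exactly when $g_j\equiv j+c+\frac12$. Changing $c$ by $\pm\frac12$ keeps the $\xi_j$ weakly ordered. So it adds this change to $g_j$ in positive rows and subtracts it in negative rows.
\item[(S2)] The numbers $a(\pi;0,1)$ and $a(\pi;1,1)$ are the $a$-invariants of $\pi$ for the Weyl groups $D_k$ and $B_k$.
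\item[(S3)] Let $h=2$ and $|\chi|=n$, with $c=2,1,0$ in cases $C,B,D$. Call $j$ a \emph{tie} if $\xi_j=\xi_{j+1}$. Then $(g_j,g_{j+1})=(b-1,b+1)$ with $b$ bad. Replacing all these pairs by $(b,b)$ gives the Jordan type $\lambda(\chi)$ of the class of $\chi$ under the Springer correspondence. For $e$ in this class, $\dim\cB_e=a(\chi;c,2)$.
\end{itemize}
Write $V_\mu$ for the representation attached to a domino shape $\mu$ by (S1), with $c=\frac12$ or $\frac32$. Then $V_{\mu^t}=V_\mu\otimes\operatorname{sgn}$. For a Jordan type $\lambda$, the representation $\chi_\lambda:=V_\lambda$ is the Springer representation of the trivial local system on that class. In case $D$ this refers to its restriction to $D_n$.

\subsection{Restricting Springer representations}
Let $W_k\cong B_k\times B_{n-k}$ be generated by the $s_i$ with $i\ne k$. The splits with $|\mu|=2k$ index its irreducible representations $V_{\mu,\nu}=V_\mu\otimes V_\nu$. A split \emph{occurs} in a $W$-module if $V_{\mu,\nu}$ occurs in its restriction to $W_k$.

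We have $W=\Z^n\rtimes W_0$. Extend an irreducible representation $\chi$ of $W_0$ to a $W$-module $L_\chi$ by letting the unit translations act by the scalar $\theta$ in this table:
\[
\begin{array}{c|c|c|c}
\text{case}&\theta&(x_0,y_0)&(x_1,y_1)\\\hline
C&1&(\frac12,\frac32)&(1,1)\\
B&1&(\frac12,\frac12)&(0,1)\\
D&-1&(-\frac12,\frac12)&(0,0)
\end{array}
\]
Note that $x_0+y_0=x_1+y_1$ is the constant $c$ of (S3).

Let $\alpha$ and $\beta$ correspond to $\mu$ and $\nu$ under (S1), with $c=x_0$ and $c=y_0$. The multiplicity of $(\mu,\nu)$ in $L_\chi$ is the product of Littlewood--Richardson coefficients $c^{\chi^+}_{\alpha^+\beta^+}c^{\chi^-}_{\alpha^-\beta^-}$. The sign of $x_0$ accounts for $\theta$.

By (S1), row $i$ has the same sign in $\mu$ and in $\nu$ exactly when $\mu_i+\nu_i$ is good. For a good row $i$ of $\lambda(\chi)$, let $\gamma_i(\chi)$ be the parity of $\mu_i$ which gives this row the same sign in $\mu$ as in $\chi$. Signs alternate along a good block, so $\gamma(\chi)$ is constant on it.

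\begin{lemma}\label{lem:types}
Let $\lambda=\lambda(\chi)$.
\begin{enumerate}
\item Every split that occurs in $L_\chi$ has shape $\ge\lambda$.
\item A split $(\mu,\nu)$ of shape $\lambda$ occurs exactly when $\mu_i\equiv\gamma_i(\chi)$ in all good rows. It then occurs once.
\item Extend $\gamma(\chi)$ by any parities on the bad blocks. The smallest $\mu$ with these parities gives a split $(\mu,\lambda-\mu)$.
\item If the parities on the bad blocks are those of \eqref{eq:base}, then $a(\alpha;x_1,1)+a(\beta;y_1,1)=\dim\cB_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the split occurs, then $\chi^\pm\le\alpha^\pm+\beta^\pm$. So for each $(p,q)$ the expression in \eqref{eq:max} for $\chi$ is at most the sum of those for $\alpha$ and $\beta$. Hence $\lambda_{\le j}=G_j(\chi)\le(\mu+\nu)_{\le j}$ whenever $j$ is not a tie. No two ties are adjacent, so the inequality at a tie follows from the concavity of $j\mapsto(\mu+\nu)_{\le j}$.

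(2) Suppose that the split occurs and $j$ is not a tie. Equality holds in the argument above, so the pair $(p_j,q_j)$ of $\chi$ is also the unique maximizer for $\alpha$ and for $\beta$. Thus each good row has the same sign in $\mu$ as in $\chi$.

Conversely, suppose that these signs agree. The two rows of a tie have equal length in $\mu$, and also in $\nu$. So they consist of one positive and one negative row in each of $\chi$, $\mu$ and $\nu$. Therefore the three pairs $(p_j,q_j)$ coincide at every $j\le\ell(\lambda)$ that is not a tie.

In a good row we have $\xi_j(\chi)=\xi_j(\alpha)+\xi_j(\beta)$. At a tie the signs in $\mu$ and $\nu$ are opposite, and
\[\xi_j(\alpha)+\xi_{j+1}(\beta)=\xi_{j+1}(\alpha)+\xi_j(\beta)=\lambda_j-2j=\xi_j(\chi)=\xi_{j+1}(\chi).\]
The first $\ell(\lambda)$ rows involve all the nonzero parts of $\alpha$ and $\beta$. So these equations give $\chi^\pm=\alpha^\pm+\beta^\pm$, and both Littlewood--Richardson coefficients are $1$.

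(3) Define the signs of the rows of $\mu$ and $\nu=\lambda-\mu$ by the congruence in (S1). As in (2), at $j=\ell(\lambda)$ they give the same value of $D=p_j-q_j$ as $\chi$ does. By \eqref{eq:max}, $N\le2n+cD-D^2$. This forces $D=1$ in case $C$, $D\in\{0,1\}$ in case $B$, and $D=0$ in case $D$. The number $D$ determines the $2$-core. These are the values it takes for the empty core, or for the core $(1)$ when $y_0=\frac32$.

(4) Move $(x_0,y_0)$ to $(x_1,y_1)$ and use (S1). In a good row the two changes cancel. At a tie, \eqref{eq:base} is exactly the condition that $(b,b)$ becomes $(b-1,b+1)$. So at the new parameters $G_j(\alpha)+G_j(\beta)=G_j(\chi)$ for $j\le\ell(\lambda)$. The same identity holds for the empty bipartitions, since all three maxima are then attained with $p-q\in\{0,1\}$. For $j\ge\ell(\lambda)$, such a pair $(p,q)$ covers all the nonzero parts by the proof of (3), so those terms of \eqref{eq:a} vanish. Now sum over $j$.
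\end{proof}

The split $(\varnothing,\lambda)$ occurs in $L_{\chi_\lambda}$, so $\gamma(\chi_\lambda)=0$. Together with Lemma \ref{lem:splits}, this justifies the construction of $P_\lambda$.

\section{Two Kazhdan--Lusztig bases}

\subsection{Common properties}
Let $A=\C W$. Modules are right modules unless stated otherwise. We use two Kazhdan--Lusztig bases $\{C_w\}$ of $A$, labeled by $\epsilon\in\{0,1\}$. In both, the Hecke parameter is specialized to $1$, and a simple reflection of positive weight has $C_s=1-s$.
\begin{itemize}
\item For $\epsilon=0$, the weight function is the restriction of the length function of $\tS_N$. Put $\sh_0(w)=\sh(w)$.
\item For $\epsilon=1$, take the usual basis of $\C W'$ and set $C_{\omega w}=\omega C_w$ for $\omega\in\Omega$. Put $\sh_1(w)=\lambda$ for $w\in\bc_\lambda$.
\end{itemize}
Lusztig's properties P1--P15 hold in both cases \cite[Ch.~15, 16]{Lbook}; for $\epsilon=1$ we extend statements from $W'$ to $W'\rtimes\Omega$ in the usual way. The left $0$-cells are the fibers of $Q$ on $W$. The $0$-preorder implies the preorder of $\tS_N$, and the $a$-function is inherited from $\tS_N$ \cite[Ch.~16]{Lbook}.

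For both values of $\epsilon$, the $a$-function $a_\epsilon$ depends only on $\sh_\epsilon$. Moreover $x\le_{LR}y$ implies $\sh_\epsilon(x)\le\sh_\epsilon(y)$, by (A1) and \cite{Bez2}.

We drop $\epsilon$ when it is fixed. The following facts \cite{Lbook,Geck} also hold with a finite parabolic subgroup in place of $W$.
\begin{itemize}
\item[(K1)] The asymptotic algebra $J$ has a basis $\{t_w\}$. Its unit is a sum of orthogonal idempotents $1_\Gamma=\pm t_d$, where $d$ is the distinguished involution of the left cell $\Gamma$. The spaces $J1_\Gamma$ and $1_\Gamma J$ are spanned by the $t_w$ with $w\in\Gamma$ and $w\in\Gamma^{-1}$ respectively.
\item[(K2)] Write $C_xC_y=\sum h_{x,y,z}C_z$. Every $J$-module is an $A$-module by the rule
\[(mt_x)C_y=\sum_{a(z)=a(x)}h_{x,y,z}\,mt_z.\]
For a finite group this identifies $J$-modules with representations. So an irreducible representation $V$ has a two-sided cell and a value $a(V)$.
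\item[(K3)] Let $W_I$ be a finite parabolic subgroup. Its $a$-function and its algebra $J_I$ are restrictions of those of $W$. Let $u,u'\in W_I$, and let $z,z'$ be minimal in their cosets $W_Iz$, $W_Iz'$. If $u\sim_Lu'$ in $W_I$, then $uz\sim_Lu'z$. If $uz\sim_Ru'z'$, then $u\sim_Ru'$ in $W_I$. Finally, $C_{uz}$ is $\pm C_uz$ plus a combination of terms $C_{u'}z'$ with $z'<z$ and $u'\le_Ru$.
\end{itemize}
A $J$-module has \emph{level} $a$ if it is killed by every $t_x$ with $a(x)\ne a$.

\begin{lemma}\label{lem:gen}
Let $V$ be an irreducible representation of $W_I$, contained in a $J$-module $M$ of level $a=a(V)$.
\begin{enumerate}
\item $V$ is a $J_I$-submodule, with the structure given by \textup{(K2)} for $W_I$.
\item Let $v\in V$, let $u\in W_I$ with $a(u)=a$, and let $z$ be minimal in $W_Iz$. Then
\begin{equation}\label{eq:tri}
vt_{uz}\in\pm(vt_u)z+\sum_{z'<z}Vz'.
\end{equation}
Moreover $VA=VJ$.
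\item If $M=VA$, then every $A$-linear map from $M$ to a $J$-module of level $a$ is $J$-linear.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $1_I$ be the unit of $J_I$. On $M1_I$, the action of $W_I$ is the one that comes from $J_I$. If $u\in W_I$ and $a(u)=a$, then $MC_u$ is spanned by vectors in the spaces $Mt_z$ with $z\le_Lu$ and $a(z)=a$. Such $z$ satisfy $z\sim_Lu$, so $MC_u\subseteq M1_I$. The spaces $VC_u$ for these $u$ span $V$.

(2) The map $C_x\mapsto vt_x$ is $A$-linear on the span of the $C_x$ with $a(x)\ge a$. Apply it to the expansion in (K3) to get \eqref{eq:tri}. By (K1) and (K3), the vectors $vt_{uz}$ span $VJ$. Hence $VJ\subseteq VA$. The other inclusion holds because $VJ$ is an $A$-submodule.

(3) The graph of the map is generated over $A$ by a copy of $V$. By (2) it is a $J$-submodule.
\end{proof}

For $\lambda\vdash N$, let $\cI_\lambda$ be the ideal spanned by the $C_w$ with $\sh_\epsilon(w)\not\ge\lambda$. The $C_w$ with $\sh_\epsilon(w)=\lambda$ span an ideal $B_\lambda$ of $A/\cI_\lambda$. The corresponding $t_w$ span a direct factor $J_\lambda$ of $J$. Identify $B_\lambda$ with $J_\lambda$ by $C_w\leftrightarrow t_w$. By P15, multiplication by $A$ on one side commutes with multiplication by $J$ on the other. In particular, $X\otimes_AB_\lambda$ is a $J_\lambda$-module for every $A$-module $X$.

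\subsection{The folded basis}
Let $\epsilon=0$, and write $1_T$ for the idempotent of the left cell with tabloid $T$. We use two more results of Lusztig.

First, a structure constant of $J^0$ is $0$ when the corresponding constant of $\widetilde J$ is $0$, and it is $\pm1$ when that constant is $1$ \cite[Ch.~16]{Lbook}. Second, the $0$-cells of $B_k$ are the restrictions of the cells of the ambient symmetric group. The right cell of an element of shape $\mu$ affords $V_\mu$ \cite{Lleft}, \cite[Ch.~22]{Lbook}.

\begin{lemma}\label{lem:folded}
Let $P$ and $T$ be symmetric tabloids of shape $\lambda$.
\begin{enumerate}
\item The ring $R=1_PJ^01_P$ is a commutative domain. The left $R$-module $1_PJ^01_T$ is isomorphic to an ideal of $R$.
\item Let $(\mu,\nu)$ be a split of shape $\lambda$ with $\mu\equiv\delta(T)$. For a $J^0_\lambda$-module $M$, the multiplicity of this split in $M$ is $\dim M1_T$.
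\item We have $(B^0_\lambda)^2=B^0_\lambda$. A module is killed by $\cI^0_\lambda$ exactly when all the splits occurring in it have shape $\ge\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $w\in W$ has both tabloids equal to $P$, then $U(w)$ is self-dual by Lemma \ref{lem:dual}. So $w=w^{-1}$. The anti-automorphism $t_w\mapsto t_{w^{-1}}$ is therefore trivial on $R$, and $R$ is commutative.

Let $x,y\in W$ with $Q(x)=P(y)$. By Lemma \ref{lem:dual}, the Cartan component of $U(x)\otimes U(y)$ corresponds to an element fixed by $r$. So this element appears in $t_xt_y\in J^0$ with coefficient $\pm1$, and all other terms have smaller highest weight. Order highest weights lexicographically and compare leading terms. It follows that nonzero elements of $1_PJ^01_T$ and $1_TJ^01_{T'}$ have a nonzero product. Hence $R$ is a domain. If $t_w\in1_PJ^01_T$, then right multiplication by $t_{w^{-1}}$ embeds $1_PJ^01_T$ in $R$.

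(2) Let $T'=Q(u_{\mu,\nu})$. Then $\delta(T')\equiv\delta(T)$. Proposition \ref{prop:image} with $\eta=0$ gives a tight $w\in W$ with tabloids $(T,T')$. Thus
\begin{equation}\label{eq:conj}
t_wt_{w^{-1}}=\pm1_T,\qquad t_{w^{-1}}t_w=\pm1_{T'},
\end{equation}
and $M1_T\cong M1_{T'}$. In the asymptotic algebra of $W_k$, the idempotent $1_{T'}$ is primitive and belongs to $V_{\mu,\nu}$. Apply Lemma \ref{lem:gen}(1).

(3) By Lemma \ref{lem:splits} and \eqref{eq:conj}, $J^0_\lambda$ is generated as an ideal by the $t_u$ with $u$ of shape $\lambda$ in some $W_k$. By Lemma \ref{lem:gen}(2) and its left-handed version, the same $C_u$ generate $B^0_\lambda$ as an $A$-bimodule. For each $k$ they span an ideal in the image of the semisimple algebra $\C W_k$. So $B^0_\lambda$ is generated by idempotents. Applying this to all shapes shows that $\cI^0_\lambda$ is generated by the central idempotents of the $V_{\mu,\nu}$ with $\mu+\nu\not\ge\lambda$.
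\end{proof}

\subsection{The equal parameter basis}
For $\epsilon=1$ we need three known facts. Put $M^\epsilon_\chi=L_\chi\otimes_AB^\epsilon_{\lambda(\chi)}$ for both values of $\epsilon$.
\begin{itemize}
\item[(E1)] We have $(B^1_\lambda)^2=B^1_\lambda$ for every Jordan type $\lambda$.
\item[(E2)] The module $L_\chi$ is killed by $\cI^1_{\lambda(\chi)}$, but not by $B^1_{\lambda(\chi)}$. In cases $B$ and $C$, $\dim M^1_\chi$ is the multiplicity in $H^*(\cB_e)$ of the representation of $A(e)$ attached to $\chi$.
\item[(E3)] We have $\dim M^1_{\chi_\lambda}1_\Gamma=1$ for every left cell $\Gamma\subseteq\bc_\lambda$.
\end{itemize}
All three reduce to $W'$, because $B^1_\lambda$ is induced from the corresponding bimodule for $W'$.

The first two express Lusztig's bijection between simple $J$-modules and simple modules of the group algebra \cite[III, Theorem 3.4; IV, \S\S4, 5]{Lcells}, with the latter labeled as in \cite{KatoS}. In particular no simple $J_\lambda$-module is killed by $B_\lambda$. This gives (E1), since a simple quotient of the $J$-module $B_\lambda/B_\lambda^2$ would be killed by it.

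The third is a consequence of \cite{Bez1,BO}. There the asymptotic algebra of a cell is realized by twisted equivariant vector bundles on the square of a finite set, whose orbits are the left cells. Taking ranks gives a simple module with one line for each left cell, attached to the trivial semisimple element. The canonical left cell has no descents in the finite Weyl group \cite{LX}. So this module contains the trivial representation of that group, and it belongs to the trivial local system.

\subsection{Modules shared by the two bases}
Fix a Jordan type $\lambda$. Let $\cC$ be the class of finite-dimensional $A$-modules all of whose composition factors are modules $L_\chi$ with $\lambda(\chi)\ge\lambda$.

\begin{prop}\label{prop:shared}
Let $\epsilon\in\{0,1\}$.
\begin{enumerate}
\item A finite-dimensional module lies in $\cC$ exactly when it is killed by $\cI^\epsilon_\lambda$ and has the generalized central character of $L_{\chi_\lambda}$.
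\item If $X\in\cC$, then $X\otimes_AB^\epsilon_\lambda\in\cC$.
\item If $\lambda(\chi)=\lambda$, then $M^0_\chi\cong M^1_\chi$ as $A$-modules. This module has a unique maximal submodule. The quotient is $L_\chi$, and every other composition factor $L_{\chi'}$ has $\lambda(\chi')>\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The $L_\chi$ are all the simple modules with this central character, because the character of $\Z^n$ that defines them is $W_0$-invariant. The ideal $\cI^\epsilon_\lambda$ kills $L_\chi$ exactly when $\lambda(\chi)\ge\lambda$. In that case, $B^\epsilon_\lambda$ kills $L_\chi$ exactly when $\lambda(\chi)\ne\lambda$. For $\epsilon=1$ these statements follow from (E2). For $\epsilon=0$ they follow from Lemmas \ref{lem:types} and \ref{lem:folded}(3).

The ideal $\cI^\epsilon_\lambda$ is idempotent, since each of its layers is. So the modules that it kills are closed under extensions.

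(2) The algebra $A$ is finite over its center and Noetherian, so the tensor product is finite-dimensional. It satisfies both conditions in (1).

(3) Omit the subscripts $\lambda$ and $\chi$. Multiplication is a surjection $M^\epsilon\to L$. Its kernel $K^\epsilon$ is killed by $B^\epsilon$, because $(x\otimes b)b'=xb\otimes b'$. So the composition factors of $K^\epsilon$ have Jordan type $>\lambda$. A submodule that is not inside $K^\epsilon$ maps onto $L$, and hence contains $M^\epsilon B^\epsilon=M^\epsilon$. Thus $K^\epsilon$ is the only maximal submodule.

The idempotent ideal $B^0$ kills the composition factors of $K^1$, so $K^1\otimes_AB^0=0$. Hence $M^1\otimes_AB^0=M^0$. The multiplication map from this module to $M^1$ has an image that is not inside $K^1$. So $M^0$ maps onto $M^1$. By symmetry $M^1$ maps onto $M^0$, and both are finite-dimensional.
\end{proof}

\section{Aligned cells}

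Proposition \ref{prop:shared} compares modules. To compare cells as sets, we need to keep track of leading terms. In this section the ambient group is $W$ or one of its finite parabolic subgroups. For a right $0$-cell $\cR$, let $\Delta_\cR$ be the right ideal of $J^0$ spanned by the $t^0_w$ with $w\in\cR$.

\begin{defn}
Suppose that $\Delta_\cR$ also has a $J^1$-module structure inducing the same action of the group. We call it \emph{aligned} if $\cR$ can be listed as $w_1,w_2,\dots$ so that, for every left $1$-cell $\Gamma$,
\[t^0_{w_i}1_\Gamma\in[w_i\in\Gamma]\,t^0_{w_i}+\operatorname{span}\{t^0_{w_j}:j<i\}.\]
Here $[w_i\in\Gamma]$ is $1$ if $w_i\in\Gamma$ and $0$ otherwise.
\end{defn}

For a finite group the $J^1$-structure exists and is unique, by (K2).

\begin{lemma}\label{lem:align}
Let $\cR_I$ be a right $0$-cell of a finite parabolic subgroup $W_I$, and suppose that $V=\Delta_{\cR_I}$ is irreducible and aligned. Let $\cR$ be the right $0$-cell of the ambient group that contains $\cR_I$. If $\Delta_\cR$ has a compatible $J^1$-structure of level $a_1(V)$, then it is aligned.
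\end{lemma}
\begin{proof}
Consider the pairs $(z,u)$ with $z$ minimal in $W_Iz$ and $u\in\cR_I$. Order them first by $z$, in a way compatible with length, and then by the given list of $\cR_I$. Every element of $\cR$ is one of the products $uz$, by (K3).

Apply \eqref{eq:tri} for $\epsilon=0$, taking for $v$ the idempotent that generates $\Delta_\cR$. Modulo the vectors $t^0_{u'}z'$ of earlier pairs, $t^0_uz$ equals $\pm t^0_{uz}$ if $uz\in\cR$, and equals zero otherwise. So the vectors $t^0_uz$ and the basis vectors $t^0_{uz}$ define the same flag in $\Delta_\cR$.

Let $d$ be the distinguished involution of the left $1$-cell of $u$ in $W_I$, and put $v_u=t^0_u\cdot t^1_d$. By Lemma \ref{lem:gen}(1) and the alignment of $V$, the vector $v_u$ is $t^0_u$ plus earlier basis vectors of $V$. Now apply \eqref{eq:tri} for $\epsilon=1$. For $uz\in\cR$, it shows that
\[b_{uz}:=v_u\cdot t^1_{dz}\]
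is $\pm t^0_{uz}$ plus earlier basis vectors of $\Delta_\cR$. This vector lies in $\Delta_\cR1_\Gamma$, where $\Gamma$ is the left $1$-cell of $dz$. By (K3), $\Gamma$ contains $uz$. So all the idempotents $1_\Gamma$ are diagonal in the basis $\{b_w\}$, with the required entries.
\end{proof}

The next proof alternates parabolic induction with multiplication by the longest element. This follows the pattern of Lusztig's construction of families \cite{Lbook}.

\begin{lemma}\label{lem:finite}
For every split, the module of the right $0$-cell of $u_{\mu,\nu}$ in $W_k$ is aligned.
\end{lemma}
\begin{proof}
Alignment passes to direct products, using the lexicographic order. So it suffices to treat $u_\mu$ in one hyperoctahedral factor $B_k$. We follow the recursion that defines $u_\mu$.

Suppose that the second rule applies, and let $\mu'=\mu-(2^m)$. Then $u_\mu$ lies in the parabolic subgroup $B_{k-m}\times S_m$. Its cell there affords $V=V_{\mu'}\otimes\operatorname{sgn}$, which is aligned by induction. The rows of $\mu$ and $\mu'$ have the same signs. By (S1), their sums $G_j$ differ by $2\min(j,m)$ even after $c$ is changed by $\pm\frac12$. So \eqref{eq:a} and (S2) give
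\[a_1(V_\mu)=a_1(V_{\mu'})+\tbinom m2=a_1(V).\]
Hence Lemma \ref{lem:align} applies.

Suppose that the third rule applies. The element $w_0$ is central. For either $\epsilon$, let $\cR'$ be a right $\epsilon$-cell. The inversion formula \cite[Ch.~11]{Lbook} identifies the module of $w_0\cR'$ with the dual of the module of $\cR'$, twisted by the sign character. The basis $\{t_{w_0w}\}$ is dual to $\{t_w\}$ up to signs. When $\epsilon=1$ and the factor meets $\Omega$, we apply this to the restrictions to $D_k$.

For $\epsilon=1$, it follows that $1_{w_0\Gamma}$ acts on $X^*\otimes\operatorname{sgn}$ as the transpose of $1_\Gamma$. This holds first when $X$ is a cell module, and then for every representation $X$, by passing to summands. For $\epsilon=0$, it identifies the basis for $u_\mu$ with the dual of the basis for $u_{\mu^t}$. Reversing the list gives the alignment.
\end{proof}

\section{Proof of the correspondence}\label{sec:main}

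\begin{lemma}\label{lem:support}
Let $T$ be a symmetric tabloid of shape $\lambda(\chi)$. Then $\dim M^0_\chi1_T$ is $1$ if $\delta(T)_i\equiv\gamma_i(\chi)$ in all good rows, and is $0$ otherwise.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:splits} and \ref{lem:folded}(2), this dimension is the multiplicity in $M^0_\chi$ of a split of shape $\lambda(\chi)$ with $\mu\equiv\delta(T)$. By Proposition \ref{prop:shared}(3) and Lemma \ref{lem:types}(1), only the composition factor $L_\chi$ contributes. Apply Lemma \ref{lem:types}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:springer}]
Combine Lemma \ref{lem:support}, Proposition \ref{prop:shared}(3) and (E2).
\end{proof}

Now fix a Jordan type $\lambda$ and the split $(\mu,\nu)$ given by \eqref{eq:base}. Put
\[V=V_{\mu,\nu},\qquad P=P_\lambda,\qquad \Delta=\Delta_{\cR_\lambda}=1_PJ^0,\qquad R=1_PJ^01_P.\]
Identify $M^0_{\chi_\lambda}$ with $M^1_{\chi_\lambda}$ and call it $M$.

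The module $\Delta$ is generated over $A$ by its copy of $V$ coming from $W_k$, by Lemma \ref{lem:gen}(2). Every embedding of $V$ in a $J^0_\lambda$-module extends to a $J^0$-linear map from $\Delta$. By Lemma \ref{lem:types}(2), $V$ occurs in $L_{\chi_\lambda}$. So a copy of $V$ generates $M$, and we get a surjection $\Delta\to M$.

\begin{prop}\label{prop:double}
The $A$-module $\Delta$ comes from a $J^1_\lambda$-module, which has level $a_1(V)$.
\end{prop}
\begin{proof}
First we locate $V$. It occurs in $L_{\chi_\lambda}$, which is killed by $\cI^1_\lambda$. So the elements of its two-sided $1$-cell in $W_k$ have $\sh_1\ge\lambda$. By Lemma \ref{lem:types}(4), $a_1(V)=\dim\cB_e$, which is the $a$-value of $\bc_\lambda$. Since $\dim\cB_e$ decreases strictly along the dominance order, these elements lie in $\bc_\lambda$. Consequently, for both $\epsilon$, any copy of $V$ in a module $X\in\cC$ lies in $XB^\epsilon_\lambda$.

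Suppose that $X\in\cC$ is generated by a copy of $V$. Lift this copy along the multiplication map $X\otimes_AB^\epsilon_\lambda\to X$, and let $X^\epsilon$ be the $A$-submodule that the lift generates. By Proposition \ref{prop:shared}(2) and Lemma \ref{lem:gen}(2), $X^\epsilon$ is a $J^\epsilon_\lambda$-module in $\cC$. Doing this twice gives surjections
\begin{equation}\label{eq:chain}
\Delta\longrightarrow(X^1)^0\longrightarrow X^1\longrightarrow X
\end{equation}
that respect the copies of $V$.

By Lemma \ref{lem:gen}(3), $R=\operatorname{End}_A(\Delta)$. So the center of $A$ acts through $R$, and $R$ is finite over its image. By Lemma \ref{lem:folded}(1), $R$ is a Noetherian domain and $\Delta$ is a finitely generated torsion-free $R$-module. Let $\mathfrak m\subset R$ be the annihilator of the line $M1_P$, and put $X_j=\Delta/\mathfrak m^j\Delta$. Each $X_j$ lies in $\cC$ by Proposition \ref{prop:shared}(1). Also $\bigcap_j\mathfrak m^j\Delta=0$ by Krull's intersection theorem.

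By \eqref{eq:chain}, $\Delta$ therefore embeds in the $J^1_\lambda$-module $\prod_jX_j^1$. Its image is generated over $A$ by a copy of $V$. By Lemma \ref{lem:gen}(2), the image is a $J^1$-submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:double} and Lemmas \ref{lem:finite} and \ref{lem:align}, $\Delta$ is aligned.

(1) If $w\in\cR_\lambda$ lies in the left cell $\Gamma$, then $1_\Gamma$ acts nontrivially on $\Delta$. Since $\Delta$ is a $J^1_\lambda$-module, $\Gamma\subseteq\bc_\lambda$.

(2) Let $T$ be a tabloid with $\Delta1_T\ne0$, and let $\Gamma$ be a left cell. Define an endomorphism $f$ of $\Delta1_T$ by
\[f(x)=(x1_\Gamma)1_T.\]
It is triangular in the basis $\{t^0_w:w\in\cR_\lambda,\ Q(w)=T\}$, with diagonal entries $[w\in\Gamma]$. It is $R$-linear, because $R$ commutes with $J^1$ by Lemma \ref{lem:gen}(3).

The first basis vector is an eigenvector of $f$, with some eigenvalue $c$. So $f-c$ has a nonzero kernel. By Lemma \ref{lem:folded}(1), $\Delta1_T$ is isomorphic to an ideal of the domain $R$, and hence $f-c=0$. All the diagonal entries are therefore equal. Thus all $w\in\cR_\lambda$ with $Q(w)=T$ lie in one left cell $\Gamma_T$, and
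\begin{equation}\label{eq:final}
1_T1_\Gamma1_T=[\Gamma=\Gamma_T]\,1_T\quad\text{as operators on }\Delta.
\end{equation}

(3) The surjection $\Delta\to M$ is linear over both $J^0$ and $J^1$, by Lemma \ref{lem:gen}(3). So \eqref{eq:final} holds on $M$. Let $\Gamma\subseteq\bc_\lambda$ be a left cell, and take traces on $M$. By (E3) and Lemma \ref{lem:support},
\[1=\operatorname{tr}(1_\Gamma)=\sum_T\operatorname{tr}(1_T1_\Gamma1_T)=\#\{T\text{ admissible of shape }\lambda:\Gamma_T=\Gamma\}.\]
Since $w_T\in\Gamma_T$, this is the assertion.
\end{proof}

\begin{rmk}
By \eqref{eq:final}, the bijection $T\mapsto\Gamma_T$ can be read from the two gradings of $M$, which depend only on $\lambda$. So the bijection does not depend on the choices made in defining the base point.
\end{rmk}

\end{document}
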